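\documentclass[onecolumn,10pt]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Short Proof That $t$-Traceability Schemes Are $t^2$-Cover-Free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traceability schemes are set systems used to identify traitors in broadcast encryption. Gu and Miao proved that a $t$-traceability scheme is a $t^2$-cover-free family, and deduced an upper bound on its size. In this paper, we give a short proof of their theorem directly from the definitions. We show that any $t+1$ blocks of a traceability scheme satisfy one linear inequality. If a block were covered by $t^2$ others, then the $t$ of them that cover the most of it would violate this inequality. A short, self-contained derivation of the upper bound follows. The inequality in fact characterizes traceability schemes, and so it also verifies the constructions from packings and designs.
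\end{abstract}

\section{Introduction}
Traitor tracing began with the 1994 paper of Chor, Fiat and Naor \cite{CFN}, and its set-system form is due to Stinson and Wei \cite{SW}. Each user of a broadcast service holds $w$ out of $v$ base keys. A coalition of at most $t$ users may assemble a pirate decoder from any $w$ of the keys they hold. The key assignment is a $t$-traceability scheme ($t$-TS) if every user who shares the most keys with such a decoder belongs to the coalition.

Cover-free families go back to Kautz and Singleton \cite{KS}. In an $r$-cover-free family ($r$-CFF), no $r$ users together hold all the keys of another user. Erd\H{o}s, Frankl and F\"{u}redi \cite{EFF} bounded the size of such a family by counting own-subsets.

Stinson and Wei \cite{SW} observed that a $t$-TS is a $t$-CFF, which bounds its size by $O(v^{\lceil w/t\rceil})$. Collins \cite{Collins} lowered the exponent to $\lceil w/t^2\rceil$. Gu and Miao \cite{GM} then proved the stronger, structural statement that a $t$-TS is a $t^2$-CFF. This gave them a better general bound and several infinite families of optimal schemes. For the related $q$-ary traceability codes, the exponent $\lceil n/t^2\rceil$ at length $n$, asked for by Blackburn, Etzion and Ng \cite{BEN}, was recently established by Chen \cite{Chen1} using the sunflower lemma.

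The argument in \cite{GM} is the only proof of the Gu--Miao theorem that we know of. It builds a coalition greedily, estimates the accumulated gain by a recursion solved in an appendix, and then constructs pirate decoders for that particular coalition. Here we first prove an inequality that holds for \emph{every} coalition. A single extremal choice then finishes the proof, with no recursion and no auxiliary results. The two kinds of pirate decoder that we use come from \cite{GM}; Section III-C says what is borrowed and what is new.

Section II fixes the definitions. The new proof is in Section III, and the upper bound is derived in Section IV. Section V shows that the inequality is also sufficient and applies it to constructions. Section VI concludes.

\section{Preliminaries}
Throughout, $v\ge w\ge 1$ and $t\ge 2$ are integers, $\mathcal{X}$ is a set of $v$ \textit{points}, and $\mathcal{B}$ is a collection of distinct $w$-subsets of $\mathcal{X}$, called \textit{blocks}. For distinct blocks $B_0,B_1,\ldots,B_s$ with $s\ge 1$, we say that $B_1,\ldots,B_s$ \textit{frame} $B_0$ if some $w$-set $T\subseteq B_1\cup\cdots\cup B_s$ satisfies
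\begin{equation*}
|T\cap B_0|\ge |T\cap B_i|\quad\text{for all } 1\le i\le s.
\end{equation*}

\begin{definition}
The set system $(\mathcal{X},\mathcal{B})$ is
\begin{enumerate}
\item a \textit{$t$-traceability scheme}, $t$-TS$(w,v)$, if no block is framed by $t$ or fewer other blocks;
\item an \textit{$r$-cover-free family}, $r$-CFF$(w,v)$, if no block lies in the union of $r$ or fewer other blocks.
\end{enumerate}
\end{definition}

The first definition is that of \cite{SW,GM}. The second is stated in \cite{GM} with exactly $r$ other blocks. The two versions agree when $|\mathcal{B}|>r$, and ours is the stronger one otherwise.

We write $M_t(w,v)$ for the largest number of blocks in a $t$-TS$(w,v)$. A subset of a block $B$ is an \textit{own-subset} of $B$ if no other block contains it.

\section{The relationship between TS and CFF}
\subsection{The known relationship}
Our goal is the following result, which is Lemma IV.1 of \cite{GM}.

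\begin{theorem}[\cite{GM}]\label{main}
Every $t$-TS$(w,v)$ is a $t^2$-CFF$(w,v)$.
\end{theorem}

\subsection{A new proof}
We start with the inequality.

\begin{lemma}\label{ineq}
Let $B_0,B_1,\ldots,B_s$ be distinct blocks of a $t$-TS$(w,v)$, where $1\le s\le t$, and let $S=B_0\cap(B_1\cup\cdots\cup B_s)$. Then
\begin{equation}\label{key}
\sum_{i=1}^{s}|S\setminus B_i|<w-|S|.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le i\le s$, let $P_i$ be the set of points of $B_i$ that lie in no other block among $B_0,\ldots,B_s$.

First, $|P_i|>|S\setminus B_i|$. If not, replace the part $P_i$ of $B_i$ by equally many points of $S\setminus B_i$. Every point of the resulting $w$-set lies in at least two of $B_0,\ldots,B_s$, so any $s$ of these blocks cover it. The block that meets it in the most points is then framed by the other $s$.

Now suppose that \eqref{key} fails. Then we can extend $S$ to a $w$-set $T\subseteq B_1\cup\cdots\cup B_s$ by adding at most $|S\setminus B_i|$ points from each $P_i$. For $1\le i\le s$,
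\begin{equation*}
|T\cap B_i|\le |S\cap B_i|+|S\setminus B_i|=|S|=|T\cap B_0|,
\end{equation*}
so $B_0$ is framed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a block $B_0$ is covered by a collection $\mathcal{C}$ of at most $t^2$ other blocks. Then $|\mathcal{C}|>t$, or else $\mathcal{C}$ frames $B_0$ with $T=B_0$. Choose distinct $B_1,\ldots,B_t\in\mathcal{C}$ so that $S=B_0\cap(B_1\cup\cdots\cup B_t)$ is as large as possible. Among the at most $t(t-1)$ remaining members of $\mathcal{C}$, let $C$ contain the most points of $B_0\setminus S$, say $e$ of them. These members cover $B_0\setminus S$, so
\begin{equation*}
w-|S|\le t(t-1)e.
\end{equation*}

Exchanging $B_j$ for $C$ gains $e$ points but cannot increase $|S|$. So each $B_j$ contains at least $e$ points of $S$ that lie in no other block among $B_1,\ldots,B_t$. Counting these points for all $j\ne i$ gives $|S\setminus B_i|\ge (t-1)e$. Hence
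\begin{equation*}
\sum_{i=1}^{t}|S\setminus B_i|\ge t(t-1)e\ge w-|S|,
\end{equation*}
which contradicts Lemma \ref{ineq}.
\end{proof}

\subsection{Analysis of the new proof}
The proof in \cite{GM} already uses a pirate set of doubly covered points, and a pirate set obtained by padding $S$ with points of the $P_i$. There the coalition starts from the block nearest to $B_0$ and grows greedily, with increments $\sigma_2,\ldots,\sigma_t$. Every member may supply the same number $\sigma_2+\cdots+\sigma_t$ of padding points, and the appendix bounds this sum from below. Two earlier results are also invoked, namely that a $t$-TS is a $t$-CFF and that it is a parent-identifying set system.

In Lemma \ref{ineq}, each $B_i$ instead gets its own allowance $|S\setminus B_i|$. A shortage of padding points in $B_i$ is then exactly what is needed to turn $B_i$ into a doubly covered $w$-set. The lemma therefore needs no hypothesis on the coalition, and we are free to take one of maximum coverage. A single exchange replaces the greedy construction and the appendix, and the strength appears as $t^2=t+t(t-1)$.

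Some related ideas occur elsewhere. Exchange arguments are standard for maximum coverage problems \cite{NWF}. For codes, Chen \cite{Chen1} pads a descendant up to the outsider's score in the same way, after using sunflowers to separate the coalition members. Also, \eqref{key} says that the points of $B_0$ have negative total score, where a point in $N\ge1$ of $B_1,\ldots,B_s$ scores $s-N$ and any other point scores $-1$. A nearly identical score gives a sufficient condition for traceability codes in \cite[Lemma 2]{Chen2}. Theorem \ref{main} rests on the opposite direction, that for set systems the condition is necessary.

Finally, no proof can proceed by always framing the covered block. Let $w=t^2$, let $K$ be a $(w-1)$-set disjoint from $B_0$, and cover $B_0$ by the blocks $K\cup\{x\}$, $x\in B_0$. A $w$-set in the union of at most $t$ of them meets $B_0$ in at most $t$ points, and meets one of those blocks in at least $t^2-t+1>t$ points. So $B_0$ is not framed. The first step of Lemma \ref{ineq} is what deals with such systems.

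\section{Upper bounds for $t$-TS}
\subsection{Known upper bounds}
Let $\tau=\lceil w/t^2\rceil$. Collins \cite{Collins} proved that $M_t(w,v)\le\binom{v}{\tau}$. Theorem IV.3 of \cite{GM} improves this as follows.

\begin{theorem}[\cite{GM}]\label{bound}
With $\tau=\lceil w/t^2\rceil$,
\begin{equation*}
M_t(w,v)\le\frac{\binom{v}{\tau}-\binom{w-1}{\tau}}{\binom{w-1}{\tau-1}}.
\end{equation*}
\end{theorem}

\subsection{A short derivation of the general bound}
As in \cite{GM}, we use the own-subset count of \cite{EFF}, which rests on a lemma of Frankl \cite{Frankl}. For completeness we include the classical proof by Katona's cycle method \cite{Katona}; it is not new.

\begin{lemma}[\cite{EFF,Frankl}]\label{own}
Let $k=\lceil w/r\rceil$. Each block $B$ of an $r$-CFF$(w,v)$ has at least $\binom{w-1}{k-1}$ own-subsets of size $k$.
\end{lemma}

\begin{proof}
Whenever at most $r$ subsets of $B$ cover $B$, one of them is an own-subset. Order $B$ cyclically as $x_0,\ldots,x_{w-1}$, and for $0\le j<w$ let $I_j=\{x_j,\ldots,x_{j+k-1}\}$, with subscripts modulo $w$. We claim that at least $k$ of these $w$ arcs are own-subsets.

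This is clear if all of them are, so rotate the labels to make $I_0$ not an own-subset. Fix $0\le c<k$ and take the arcs $I_c,I_{c+k},I_{c+2k},\ldots$ with index below $w$. There are at most $r$ of them, because $rk\ge w$. If there are exactly $r$, they cover $B$. If there are fewer, they cover $B$ together with $I_0$. In both cases one of the arcs taken is an own-subset. The $k$ values of $c$ give different indices, which proves the claim.

In a uniformly random ordering, each $I_j$ is a uniformly random $k$-subset of $B$. So the number of own-subsets of size $k$ is at least $\frac{k}{w}\binom{w}{k}=\binom{w-1}{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Take a $t$-TS$(w,v)$ with $M\ge1$ blocks. List all the $\tau$-subsets of one block, and the own-subsets of size $\tau$ of each other block. No set is listed twice. By Theorem \ref{main} and Lemma \ref{own} with $r=t^2$,
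\begin{equation*}
\binom{w}{\tau}+(M-1)\binom{w-1}{\tau-1}\le\binom{v}{\tau}.
\end{equation*}
Since $\binom{w}{\tau}=\binom{w-1}{\tau}+\binom{w-1}{\tau-1}$, this is the stated bound.
\end{proof}

The sharper bounds for special parameters in \cite[Theorem IV.7]{GM} combine Theorem \ref{main} with a theorem of \cite{EFF}, and that deduction is unchanged.

\section{Lower bounds for $t$-TS}
Nothing in this section is needed for the proofs above. We show that Lemma \ref{ineq} captures traceability exactly.

\begin{theorem}\label{char}
The set system $(\mathcal{X},\mathcal{B})$ is a $t$-TS$(w,v)$ if and only if \eqref{key} holds for all distinct blocks $B_0,B_1,\ldots,B_s$ with $1\le s\le t$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{ineq}. Conversely, suppose that $B_1,\ldots,B_s$ frame $B_0$ by means of $T$. Then $T\cap B_0\subseteq S$, and $|T\cap B_i|\le|T\cap B_0|$ gives
\begin{equation*}
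|(T\cap B_i)\setminus B_0|\le|(T\cap B_0)\setminus B_i|\le|S\setminus B_i|.
\end{equation*}
Summing over $i$, we get $w-|S|\le|T\setminus B_0|\le\sum_{i=1}^{s}|S\setminus B_i|$, so \eqref{key} fails.
\end{proof}

\begin{coro}\label{core}
Suppose that all blocks contain a fixed $d$-set $K$, and that any two blocks share at most $\lambda$ points outside $K$. If $w>d+t^2\lambda$, then $(\mathcal{X},\mathcal{B})$ is a $t$-TS$(w,v)$.
\end{coro}

\begin{proof}
We have $|S|\le d+s\lambda$ and $|S\setminus B_i|\le(s-1)\lambda$. Hence $|S|+\sum_{i=1}^{s}|S\setminus B_i|\le d+s^2\lambda<w$.
\end{proof}

Three known constructions are special cases. The choice $d=w-1$, $\lambda=0$ gives the scheme with $v-w+1$ blocks in \cite[Theorem V.1]{GM}, which attains Theorem \ref{bound} when $w\le t^2$. The choice $d=0$, $\lambda=\tau-1$ gives the packing construction of \cite{SW}. The choice $d=w-1-t^2(\tau-1)$, $\lambda=\tau-1$ gives the designs extended by $d$ common points in \cite[Theorem V.3]{GM}.

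The corollary also confirms that $t^2$ is best possible in Theorem \ref{main}. For $w=t^2+1$, take a block $B_0$ and $w$ pairwise disjoint blocks, each meeting $B_0$ in one point. With $d=0$ and $\lambda=1$ we see that this is a $t$-TS, yet $B_0$ is covered by $t^2+1$ other blocks.

\section{Conclusions}
We reproved the Gu--Miao theorem from one inequality and one exchange, and recovered their general upper bound for $t$-TS. Their separate bound for parent-identifying set systems is not treated here. By Theorem \ref{char}, traceability depends only on how the other blocks intersect each given block. It would be interesting to use this description to determine the asymptotic value of $M_t(w,v)/\binom{v}{\tau}$ for all fixed $w$ and $t$.

\end{document}
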